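# Join-meet ideals beyond one diamond, and the Hibi–Navarra conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hibi and Navarra determined the minimal primes, radicality and unmixedness of the join-meet ideal of a modular lattice with exactly one diamond. They proposed extending this to all modular lattices with $\kappa(L)=\operatorname{rk}L-1$, and made two conjectures about arbitrary modular lattices. We carry out the extension, with explicit criteria, and prove both conjectures for that class. For one diamond we also give a full primary decomposition. We then show that both conjectures are false when $\kappa(L)=\operatorname{rk}L-2$.

## 1. Introduction

All lattices are finite, and $K$ is any field. Let $S_L$ be the polynomial ring over $K$ whose variables are the elements of a lattice $L$. Put
$$I_L=\big(xy-(x\wedge y)(x\vee y):x,y\in L\big),\qquad K[L]=S_L/I_L .$$
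A nonempty set $W\subseteq L$ is *closed* if $x,y\in W\iff x\wedge y,\,x\vee y\in W$. The ideal $P_W$ is generated by the variables outside $W$ and by $I_W:(\prod_{x\in W}x)^\infty$.

Let $L$ be modular, of rank $r$. A *diamond* is an interval of length two with at least three atoms. Let $\mathcal D(L)$ be the set of maximal closed distributive sublattices that contain an atom of a diamond.

Let $\kappa(L)$ be the number of projectivity classes of prime intervals. For a class $C$, let $v_C(x)$ count the intervals of class $C$ on a maximal chain of $[\hat0,x]$. We call $r-\kappa(L)$ the *excess* of $L$. Excess zero means distributive, and lattices with exactly one diamond have excess one [HN1, Lemmas 2.2, 4.1].

### Known results

For distributive $L$, the ideal $I_L$ is prime [H]. Ene and Hibi [EH] began the study of the non-distributive modular case. The best results are due to Hibi and Navarra and concern lattices with exactly one diamond. For these, [HN1] lists the minimal primes, characterizes radicality, and shows that the following conditions are equivalent and imply that $I_L$ is radical:

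- **(a)** $I_L$ is unmixed;
- **(b)** all minimal primes of $I_L$ have the same height;
- **(c)** $\operatorname{rk}D=\kappa(L)$ for all $D\in\mathcal D(L)$.

In [HN2] they show, again for one diamond, that these conditions are equivalent to Cohen–Macaulayness.

They conjecture that, for every modular lattice, (a), (b), (c) are equivalent and (a) implies radicality [HN1, Conjectures 8.6, 8.7]. They also propose excess one as the class to which their theorems should be extended. Lattices of excess one can have any number of diamonds.

### New results

Let $L$ have excess one. One class $C_0$ occurs twice on a maximal chain, and the other classes, which form a set $\Pi$, occur once. Collapsing the prime intervals outside $C_0$ gives a homomorphism $\rho$ onto a lattice $M=\{0,1\}\cup A$ of length two, with $|A|\ge3$. We call the atoms $a\in A$ *colours*.

For $e\in\Pi$, let $\underline e$ be the least element with $v_e=1$, and $\overline e$ the greatest element with $v_e=0$. Order $\Pi$ by $e\le e'\iff\underline e\le\underline{e'}$, and adjoin extreme elements to get $\hat\Pi=\Pi\cup\{\bot,\top\}$. The *type* of $e$ is $(\lambda(e),\mu(e))=(\rho(\underline e),\rho(\overline e))$. We give $\bot$ type $(0,0)$ and $\top$ type $(1,1)$. By Lemma 2.1, the types partition $\hat\Pi$ as follows.

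| set | $B$ | $R_a$ | $F$ | $V_a$ | $T$ |
|---|---|---|---|---|---|
| type | $(0,0)$ | $(0,a)$ | $(0,1)$ | $(a,1)$ | $(1,1)$ |

Put $R=\bigcup_aR_a$ and $V=\bigcup_aV_a$. The diamonds correspond to the down-sets of $F$, so [HN1] is the case $F=\emptyset$.

A *component* is a connected component of the Hasse diagram of $F$. It *touches* a set if an edge of the Hasse diagram of $\hat\Pi$ joins them. A *bridge of colour $c$* is a path $\gamma=(e_0,\dots,e_k)$ in the undirected Hasse diagram with $e_0\in R_c$, $e_k\in V_c$, and all inner vertices in $F$. Put
$$W_\gamma=\{x\in L: v_{e_{m-1}}(x)=v_{e_m}(x)\text{ whenever }e_{m-1}<e_m\}.$$
Let $\mathcal N(L)$ consist of the inclusion-maximal sets $W_\gamma$.

**Theorem 1.** If $L$ has excess one, the distinct minimal primes of $I_L$ are $P_L$ and the $P_D$ with $D\in\mathcal D(L)\sqcup\mathcal N(L)$. Moreover $\operatorname{ht}P_D=|L|-1-\operatorname{rk}D$ and $\operatorname{ht}I_L=|L|-r$.

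**Theorem 2.** If $L$ has excess one, $I_L$ is radical if and only if:

- **(R1)** there is no bridge, and
- **(R2)** no component touches three of the sets $R_a$ or three of the sets $V_a$.

Two features are absent when there is one diamond: the obstruction (R2), and members of $\mathcal N(L)$ of rank less than $r-1$.

**Theorem 3.** If $L$ has excess one, then (a), (b), (c) are equivalent and imply that $I_L$ is radical. They hold if and only if:

- **(U1)** no maximal element of $B$ is below an element of $R$, and no minimal element of $T$ is above an element of $V$;
- **(U2)** $|A|=3$, or at most two of the sets $R_a\cup V_a$ are nonempty; and
- **(U3)** there is no bridge, and each component touches at most one of the sets $R_a$ and at most one of the sets $V_a$.

**Theorem 4.** Suppose that $L$ has exactly one diamond. More generally, suppose that $L$ has excess one, (R2) holds, and every bridge is a single edge. Then
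$$I_L=P_L\cap\bigcap_{D\in\mathcal D(L)}P_D\cap\bigcap_\gamma Q_\gamma ,$$
where $Q_\gamma$ is an explicit $P_{W_\gamma}$-primary ideal containing $P_{W_\gamma}^2$. The ideal $I_L$ has no embedded primes, and $(\sqrt{I_L})^2\subseteq I_L$.

**Theorem 5.** There are modular lattices with the following properties over every field.

1. $L$ has 18 elements and excess two, and $I_L$ is unmixed but not radical.
2. $L$ has 27 elements and excess two, and satisfies (b) and (c), but $I_L$ has an embedded prime.
3. $L$ has 19 elements and excess two, and $I_L$ is radical and unmixed, but (c) fails.
4. $L$ satisfies (c) but not (b).

Thus both conjectures hold in excess one and fail in excess two. In general, the only valid implication among (a), (b), (c) is the trivial one, (a)⇒(b).

For one diamond, the colours and the reduction of radicality to a question on multichains come from [HN1], and the poset $\hat\Pi_c$ below appears in [HN2]. Lemma 2.1 follows Wille's method for describing subdirect products [W].

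## 2. Preliminaries

A *valuation* is a function with $g(x)+g(y)=g(x\wedge y)+g(x\vee y)$. The zero set of a nonnegative valuation is closed or empty. A *move* replaces a factor $xy$ of a monomial by $(x\wedge y)(x\vee y)$, or conversely. A *multichain* is a monomial whose factors are pairwise comparable.

We use the following facts about modular lattices, from [H] and [HN1, §§2–3 and Lemma 7.1].

- **(F1)** Each $v_C$ is an order-preserving valuation, and $\sum_Cv_C$ is the rank function.
- **(F2)** Each $P_W$ is a prime containing $I_L$. It contains exactly the variables outside $W$, and $\dim S_L/P_W=\kappa(W)+1$. Every minimal prime of $I_L$ is some $P_W$. The prime $P_L$ is minimal and is the toric ideal of the vectors $(1,(v_C(x))_C)$.
- **(F3)** Two monomials are equal in $K[L]$ if and only if moves connect them. Every monomial equals a multichain, since replacing an incomparable pair by its meet and join increases the sum of the squared ranks.
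- **(F4)** If $D$ is closed and distributive, then $P_D=I_L+(x:x\notin D)$, and the multichains of $D$ form a basis of $S_L/P_D$. Moreover $P_D\subseteq P_W$ for closed $W\subseteq D$.
- **(F5)** View the distributive lattice of down-sets of a poset $Q$ as the set of order-preserving maps $h:\hat Q\to\{0,1\}$ with $h(\bot)=0$ and $h(\top)=1$. Its closed subsets are the nonempty sets defined by equations $h(e)=h(e')$ along covers of $\hat Q$. A single equation defines a *facet*, of rank $|Q|-1$. In any lattice, a closed set containing a maximal chain is the whole lattice.

In the rest of §§2–5, $L$ has excess one. Write $v_0=v_{C_0}$, $\Pi^-=B\cup R$ and $\Pi^+=V\cup T$. Put $U(x)=\{\bot\}\cup\{e:v_e(x)=1\}$.

**Lemma 2.1.** The objects of §1 are well defined, $\lambda$ and $\mu$ are order-preserving, and
$$i<j\ \text{ for all } i\in\Pi^-,\ j\in\Pi^+,\ \text{ except possibly when } i\in R_a,\ j\in V_a \text{ for the same } a. \tag{1}$$
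The map $x\mapsto(\rho(x),U(x))$ identifies $L$ with the lattice of pairs $(z,U)$, where $z\in M$, $U$ is a nonempty proper down-set of $\hat\Pi$, and
$$\lambda(e)\le z\ \text{ for } e\in U,\qquad z\le\mu(e)\ \text{ for } e\notin U .$$
Conversely, every poset with an order-preserving assignment of types satisfying (1) arises in this way.

*Proof.* Since $v_0$ is an order-preserving valuation, the relation $v_0(x\wedge y)=v_0(x\vee y)$ is a congruence, and $v_0$ is strictly increasing on the quotient [B, Ch. X]. This gives $\rho:L\to M$, with $M$ of length two.

Each $v_e:L\to\{0,1\}$ is a homomorphism, so $\underline e$ and $\overline e$ exist. We have $e\le e'$ exactly when $v_e\ge v_{e'}$, so $\lambda$ and $\mu$ are order-preserving. The homomorphism $(\rho,U)$ determines the rank, so it is injective. As $L$ is not distributive, $|A|\ge3$.

Every atom of $M$ is $\ge\lambda(e)$ or $\le\mu(e)$. Hence $\lambda(e)=0$ or $\mu(e)=1$, which gives the list of types. If $e\not\le e'$, then $\underline{e'}\le\overline e$, so $\lambda(e')\le\mu(e)$. This proves (1).

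Elements of $L$ satisfy the displayed conditions. Given such a pair $(z,U)$, choose $x$ with $\rho(x)=z$. Then
$$\Big(x\vee\bigvee_{e\in U\cap\Pi}\underline e\Big)\wedge\bigwedge_{e\in\Pi\setminus U}\overline e$$
maps to $(z,U)$.

For the converse, the pairs form a sublattice of the product of $M$ and a distributive lattice. This sublattice contains a diamond and has rank $|\Pi|+2$. Each cover changes either $z$ or the membership of one $e$, and projective covers change the same coordinate. So the excess is one. By (1), the least pair with $e\in U$ is $(\lambda(e),{\downarrow}e)$. This and the dual statement recover the given data. ∎

Let $h_x$ be the indicator function of $\hat\Pi\setminus U(x)$. It is order-preserving, and $x\mapsto h_x(e)$ is a valuation. The conditions of Lemma 2.1 read
$$\begin{array}{ll}\rho(x)=0:& h_x=1\text{ on }\Pi^+,\\ \rho(x)=a\in A:& h_x=0\text{ on }\Pi^-\setminus R_a,\quad h_x=1\text{ on }\Pi^+\setminus V_a,\\ \rho(x)=1:& h_x=0\text{ on }\Pi^-.\end{array}\tag{2}$$
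Elements of $\rho^{-1}(a)$ and of $R_a\cup V_a$ are said to have *colour* $a$. Passing to the dual lattice exchanges $B$ with $T$ and $R_a$ with $V_a$.

A down-set $U$ is *central* if $\Pi^-\subseteq U\subseteq\Pi^-\cup F$. Then $z_U=(z,U)$ exists for every $z\in M$, and we use this notation only for central $U$. The intervals $[0_U,1_U]$ are exactly the diamonds, because each $v_e$ is constant on a diamond. Put $L_c=\rho^{-1}\{0,c,1\}$.

**Lemma 2.2.**

1. A sublattice is distributive if and only if at most two colours occur in it.
2. A closed distributive set containing $c_U$ lies in $L_c$ and does not contain both $0_U$ and $1_U$.
3. A closed subset $D$ of $L_c$ is closed in $L$ if and only if no two elements of different colours have their meet and join in $D$.

*Proof.* Part 1 follows from Lemma 2.1.

For part 2, suppose the set contains $y$ of colour $a\ne c$, and let $b$ be a third colour. The pairs $y,b_U$ and $y,c_U$ have the same meet and join, so $b_U$ is in the set, contrary to part 1. A closed set containing $0_U$ and $1_U$ contains the whole diamond.

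For part 3, if $x$ has colour $a\neq c$ and $x\wedge y,x\vee y\in L_c$, then $y$ must have a colour different from $a$. ∎

### Multichains

Form $\hat\Pi_c$ from $\hat\Pi$ by adding two elements $\mathbf s<\mathbf t$ and taking the order generated by
$$\Pi^-\setminus R_c<\mathbf s<V_c,\qquad R_c<\mathbf t<\Pi^+\setminus V_c .$$
For $x\in L_c$, let $(h_x(\mathbf s),h_x(\mathbf t))$ be $(1,1)$, $(0,1)$ or $(0,0)$ according as $\rho(x)$ is $0$, $c$ or $1$. By (2), this presents $L_c$ as in (F5).

A monomial in the elements of $L_c$ gives the function $\sum h_x$, summed over its factors. This function is preserved by moves in $L_c$, and it determines a multichain through its level sets. Let $\tau$ be its restriction to $\hat\Pi$, and let $s,t$ be its values at $\mathbf s,\mathbf t$. So the multichains of $L_c$ correspond to the triples $(\tau,s,t)$ with $\tau:\hat\Pi\to\mathbb N$ order-preserving, $\tau(\bot)=0$, $s\le t$, and
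$$\tau\le s\text{ on }\Pi^-\setminus R_c,\quad \tau\le t\text{ on }R_c,\quad \tau\ge s\text{ on }V_c,\quad\tau\ge t\text{ on }\Pi^+\setminus V_c. \tag{3}$$

Write $[\tau,s,t]_c$ for this multichain. It has $t-s$ factors of colour $c$, and it is independent of $c$ when $s=t$. For fixed $c$, multiplication in $K[L]$ adds triples. Every multichain of $L$ lies in some $L_c$.

Grade $K[L]$ by $\deg x=(h_x|_{\hat\Pi},\,2-v_0(x))$, so that $[\tau,s,t]_c$ has degree $(\tau,s+t)$. By (F2) and (F3), $P_L/I_L$ is spanned by differences of multichains of equal degree.

Call $[\tau,s,t]_c$ *loose* if $s<t$, $\tau<t$ on $R_c$, and $\tau>s$ on $V_c$. A loose multichain has the following *neighbours*:

- $[\tau,s+1,t-1]_c$, if $t-s\ge2$;
- the loose multichains $[\tau,s,t]_a$ with $a\ne c$, if $t-s=1$.

**Lemma 2.3.** If a degree contains a non-loose multichain, all its other multichains are loose with $t-s\ge2$. Hence in every degree the multichains are connected by the neighbour relation.

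*Proof.* Let $[\tau,s,t]_c$ be non-loose, and let $[\tau,s',t']_{c'}$ be another multichain with $s'+t'=s+t$.

If $s=t$, then $s'<s<t'$, and (3) gives the claim. Otherwise, up to duality, $\tau(i)=t$ for some $i\in R_c$. Since $s'\le(s+t)/2<\tau(i)$, condition (3) forces $c'=c$ and $t'\ge t$. Hence $t'>t$ and $s'<s$, and the claim follows.

For connectivity, pass to neighbours until the multichain is non-loose or has $t-s=1$. ∎

## 3. Minimal primes

For a bridge $\gamma=(e_0,\dots,e_k)$ of colour $c$, put
$$g_\gamma(\tau)=\sum_{e_{m-1}<e_m}\big(\tau(e_m)-\tau(e_{m-1})\big),\qquad g_\gamma(x)=g_\gamma(h_x).$$
This is a nonnegative valuation on $L$ with zero set $W_\gamma$. Since $g_\gamma(x)\ge h_x(e_k)-h_x(e_0)$,
$$g_\gamma(x)\ge1\quad\text{if $x$ has a colour other than } c. \tag{4}$$
So $W_\gamma$ is closed, distributive, and contained in $L_c$. It contains the four elements
$$m_c'=(0,\Pi^-\setminus R_c),\quad m_c=(c,\Pi^-\setminus R_c),\quad M_c=(c,\Pi^-\cup F\cup V_c),\quad M_c'=(1,\Pi^-\cup F\cup V_c).$$
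The binomial
$$\phi_c=m_cM_c-m_c'M_c'$$
lies in $P_L$. By (F4), it does not lie in $P_{W_\gamma}$.

**Lemma 3.1.** Let $\zeta=[\tau,s,t]_c$ be loose. Either $g_\gamma(\tau)=0$ for some bridge $\gamma$, or $\zeta=c_U\,[\tau-h_{c_U},s,t-1]_c$ for some central $U$.

*Proof.* Let $U$ be the set of elements reachable from $\Pi^-$ by paths in the Hasse diagram along which $\tau$ never increases. It is a down-set, and $\tau$ increases strictly along every cover leaving it. If $U\cap\Pi^+=\emptyset$, then $U$ is central, and looseness shows that $(\tau-h_{c_U},s,t-1)$ satisfies (3).

Otherwise, take a shortest such path from some $i\in\Pi^-$ to some $j\in\Pi^+$. Its inner vertices lie in $F$. Looseness gives $s<\tau(j)\le\tau(i)<t$, so $i\in R_c$ and $j\in V_c$ by (3). The path is a bridge with $g_\gamma(\tau)=0$. ∎

**Proof of Theorem 1.** Let $W$ be closed with $P_L\not\subseteq P_W$, and put $\omega=\prod_{x\in W}x$. Then $\omega P_L\not\subseteq P_W$. By Lemma 2.3, there are a loose $\zeta=[\tau,s,t]_c$ and a neighbour $\zeta'$ such that $\zeta-\zeta'\notin P_W$ and $\zeta$ has the degree of a monomial multiple of $\omega$.

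If $g_\gamma(\tau)=0$ for some bridge, then $g_\gamma$ vanishes on $W$, so $W\subseteq W_\gamma$.

Otherwise $\zeta=c_U\eta$ as in Lemma 3.1, and $\zeta'=a_U\eta$ for some $a\neq c$. This is immediate if $t-s=1$. If $t-s\ge2$, apply a move to $a_U$ and a factor of $\eta$ of colour $c$. Hence $c_U-a_U\notin P_W$, so $W$ contains $c_U$ or $a_U$. Every $y$ with a colour outside $\{a,c\}$ satisfies $y(c_U-a_U)=0$, so $y\notin W$. Thus $W$ is distributive and lies in a member of $\mathcal D(L)$.

By (F2) and (F4), every minimal prime is on our list. It remains to show that the listed primes are pairwise incomparable.

No listed $P_D$ contains $P_L$. For $D\in\mathcal N(L)$ this is shown by $\phi_c$. For $D\in\mathcal D(L)$ containing $c_U$, it is shown by $c_U-a_U$.

Finally, no $W_\gamma$ lies in a member $D$ of $\mathcal D(L)$. If it did, and $\gamma$ had colour $c$, then $D$ would contain some $c_U$ by Lemma 2.2. Since $0_U\wedge m_c=m_c'$ and $0_U\vee m_c=c_U$, we would get $0_U\in D$, and dually $1_U\in D$. This contradicts Lemma 2.2.

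So the listed sets $D$, and hence their primes, are pairwise incomparable. The heights follow from (F2), since proper closed sets have rank at most $r-1$. ∎

## 4. Radicality and primary decomposition

For a monomial, let $\ell_c$ be the number of its factors of colour $c$ minus the number of its factors of other colours. A move preserves $\ell_c$ unless it involves two distinct colours, both different from $c$.

**Proof of necessity in Theorem 2.** Put $U=\Pi^-$.

Suppose that $\gamma$ is a bridge of colour $c$. Take $a\ne c$ and put $\xi=a_Um_c\phi_c$. Then $\xi\in P_L$, and $a_Um_c$ lies in every other minimal prime, since each member of $\mathcal D(L)\cup\mathcal N(L)$ has only one colour. So $\xi$ is nilpotent.

The degree of $\xi$ has $g_\gamma=1$. By (4), every move in this degree preserves $\ell_c$. The two terms of $\xi$ have $\ell_c=2$ and $\ell_c=0$, so $\xi\ne0$.

Now suppose that a component $\Gamma$ touches $R_a,R_b,R_c$; the other case is dual. Put
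$$u=(0,U\setminus(R_a\cup R_b\cup R_c)),\qquad w=(1,U\cup F),\qquad \xi=uw(a_U-b_U)\in P_L .$$
Consider a closed set containing $u,w,a_U$.

- It contains $1_U$, because $1_U$ and $(a,U\cup F)$ have meet $a_U$ and join $w$.
- It contains $m_b\wedge m_c$, because this element and $m_a$ have meet $u$ and join $a_U$.
- It therefore contains $m_b$ and $m_c$, because $m_b\vee m_c=1_U$.

So the set is not distributive. The same holds with $b_U$ in place of $a_U$. By Theorem 1, $\xi$ is nilpotent.

In the degree of $\xi$ we have $\tau=1$ on $R_a\cup R_b\cup R_c$ and $\tau=2$ on $\Gamma$. Suppose a monomial of this degree had three different colours. By (2) they would be $a,b,c$, and the factor of colour $d$ would have $h=1$ on $R_d$. Each factor has $h$ constant on $\Gamma$, because $\tau$ is constant there. So all three factors would have $h=1$ on $\Gamma$, contradicting $\tau=2$.

Every monomial of this degree has one or three coloured factors. It therefore has a unique most frequent colour, and moves preserve that colour. Hence $\xi\ne0$. ∎

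For the converse, and for Theorem 4, we work in a degree $(\tau,\cdot)$ satisfying:

> **(H)** Condition (R2) holds, every bridge is a single edge, and $g_\gamma(\tau)\ge2$ for every bridge $\gamma$.

Call a function $h$ on $\hat\Pi$ *compatible* if $0\le h(e')-h(e)\le\tau(e')-\tau(e)$ for all covers $e\lessdot e'$. The indicator functions $\mathbf 1_{\tau>\theta}$ are compatible, and so are maxima and minima of compatible $0/1$ functions.

For a loose $\zeta=[\tau,s,t]_c$, put
$$X=\{i\in\Pi^-\setminus R_c:\tau(i)=s\}\cup\{j\in\Pi^+\setminus V_c:\tau(j)=t\}.$$
For $a\ne c$, define $k_a$ on $\Pi^-\cup\Pi^+$ as follows. It is $1$ on $X\cap R_a$ and $0$ on the rest of $\Pi^-$. It is $0$ on $X\cap V_a$ and $1$ on the rest of $\Pi^+$. Consider the condition:

> **(S)** $X\subseteq R\cup V$, at most two colours occur in $X$, and each $k_a$ with $a\ne c$ extends to a compatible $0/1$ function $h_a$ on $\hat\Pi$.

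Call a multichain *confined* if its factors lie in a closed distributive subset of $L$. By (F3), this depends only on its class in $K[L]$.

**Lemma 4.1.** Assume (H). A loose multichain that is not confined satisfies (S).

*Proof.* Let $D\subseteq L_c$ be defined by all the equations $h(e)=h(e')$, with $e<e'$ in $\hat\Pi_c$, that hold for every factor of $\zeta$. Then $D$ is closed in $L_c$ but not in $L$. By Lemma 2.2, there are $x,y$ of different colours with $x\wedge y,x\vee y\in D$.

Since $h_x+h_y=h_{x\wedge y}+h_{x\vee y}$, both $h_x$ and $h_y$ are compatible, and $h_x+h_y=1$ on $X$. By (2), every element of $X$ has the colour of $x$ or of $y$.

Let $a\ne c$. If $x$ has colour $a$, then $h_x=k_a$ on $X$. Resetting $h_x$ to $0$ where $\tau<s$ and to $1$ where $\tau>t$ gives a compatible extension of $k_a$. The same applies to $y$. If neither has colour $a$, then $a$ does not occur in $X$, and we take $h_{c_U}$ from Lemma 3.1. ∎

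**Lemma 4.2.** Assume (H), and let $\zeta=[\tau,s,t]_c$ be loose and satisfy (S). Let $a,b\ne c$ be distinct colours that include all colours of $X$. Then
$$\zeta=xy\,[\tau',s-1,t-1]_c$$
for some $\tau'$ and some $x,y$ of colours $a,b$.

*Proof.* We first choose the extensions $h_a,h_b$ so that $h_a+h_b$ is also compatible. This can fail only on a cover $e\lessdot e'$ with $\tau(e')=\tau(e)+1$ along which $(h_a,h_b)$ goes from $(0,0)$ to $(1,1)$.

Suppose that such a cover has $e,e'\notin F$. Then $e\in\Pi^-\setminus X$ and $e'\in\Pi^+\setminus X$. If $e\notin R_c$, then $\tau(e)<s<\tau(e')$. If $e'\notin V_c$, then $\tau(e)<t<\tau(e')$. Otherwise the cover is a bridge, and (H) applies. In all three cases $\tau(e')-\tau(e)\ge2$, a contradiction.

It remains to modify $h_a,h_b$ on each component $\Gamma$ separately. By (H), we can partition $\{a,b,c\}$ into nonempty sets $\Lambda,\Upsilon$ such that $\Gamma$ touches no $V_d$ with $d\in\Lambda$ and no $R_d$ with $d\in\Upsilon$. By duality assume $c\in\Lambda$, and by symmetry assume $a\in\Upsilon$.

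Elements of $\Pi^-$ adjacent to $\Gamma$ have $\tau<t$. Elements of $\Pi^+$ adjacent to $\Gamma$ have $\tau\ge t$, with equality exactly when they lie in $X$.

- If $b\in\Upsilon$, set $(h_a,h_b)=(0,0)$ where $\tau<t$ and $(1,1)$ where $\tau>t$. Where $\tau=t$, keep $h_a$ and set $h_b=1-h_a$.
- If $b\in\Lambda$, replace $h_a$ by $\mathbf 1_{\tau>t}$ and $h_b$ by $\max(h_b,\mathbf 1_{\tau\ge t})$.

In both cases the formulas agree with $k_a,k_b$ on the elements adjacent to $\Gamma$, and each function remains compatible. The value $(0,0)$ now occurs only where $\tau<t$, and $(1,1)$ only where $\tau>t$. So $h_a+h_b$ is compatible.

By (2), $h_a$ and $h_b$ define elements $x,y$ of colours $a,b$. The sum $h_a+h_b$ equals $0$ on $\Pi^-\setminus X$, $1$ on $X$, and $2$ on $\Pi^+\setminus X$. With looseness, this shows that $(\tau-h_a-h_b,s-1,t-1)$ satisfies (3). Finally, $xy=(x\wedge y)(x\vee y)=[h_a+h_b,1,1]_c$. ∎

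Now write a homogeneous nilpotent element of $K[L]$ as a linear combination of multichains. Reducing modulo $P_D$ for closed distributive $D$, and modulo $P_L$, gives:
$$\text{confined multichains have coefficient }0\text{, and the coefficients sum to }0. \tag{5}$$

**Proposition 4.3.** A degree satisfying (H) contains no nonzero nilpotent element.

*Proof.* By (5), it suffices to show that all non-confined multichains of this degree are equal in $K[L]$. Let $\zeta=[\tau,s,t]_c$ be loose and not confined. Write $\zeta=xy\eta$ by Lemmas 4.1 and 4.2, where $\eta$ has $t-s$ factors of colour $c$.

If $t-s\ge2$, apply a move to $x$ and one such factor, and another move to $y$ and a second one. This shows that $\zeta$ equals its neighbour. By Lemma 2.3, it remains only to compare loose multichains $\zeta_c=[\tau,s,s+1]_c$ for varying $c$.

For these, a move on $y$ and the coloured factor of $\eta$ gives $\zeta_c=\zeta_a$. Let $C$ be the set of colours occurring in
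$$\{i\in\Pi^-:\tau(i)=s\}\cup\{j\in\Pi^+:\tau(j)=s+1\}.$$
We have shown that if $\zeta_c$ is not confined, then $|C\cup\{c\}|\le3$, and $\zeta_c=\zeta_a$ whenever $|C\cup\{a,c\}|\le3$. If $C=\emptyset$, a non-confined $\zeta_c$ therefore equals every $\zeta_a$. Otherwise, fix $a\in C$; then every non-confined $\zeta_c$ equals $\zeta_a$. ∎

Under (R1) and (R2), condition (H) holds in every degree. The nilradical is homogeneous, so this completes the proof of **Theorem 2**.

**Proof of Theorem 4.** For a bridge $\gamma=(i\lessdot j)$ of colour $c$, let $Q_\gamma$ be the kernel of
$$\psi_\gamma:S_L\to K[\mathbf z^{\pm1},u^{\pm1}][\epsilon]/(\epsilon^2),\qquad x\mapsto\mathbf z^{\deg x}\,u^{\ell_c(x)}\,\epsilon^{g_\gamma(x)} .$$
By (4), a generator of $I_L$ whose terms have different values of $\ell_c$ has $g_\gamma\ge2$. Hence $I_L\subseteq Q_\gamma$. The ideal $Q_\gamma$ is homogeneous and primary.

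The degree and $\ell_c$ determine a multichain of $L_c$. So setting $\epsilon=0$ gives a map with kernel $P_{W_\gamma}$, and $P_{W_\gamma}^2\subseteq Q_\gamma\subseteq P_{W_\gamma}$. Since $W_\gamma$ is a facet of $L_c$, the prime $P_{W_\gamma}$ has height $|L|-r$ and is minimal.

Let $\xi$ be a homogeneous element of the stated intersection, of degree $(\tau,\cdot)$. It is nilpotent in $K[L]$ by Theorem 1. If (H) holds, then $\xi=0$ in $K[L]$.

Otherwise $\tau(j)-\tau(i)\le1$ for some bridge $\gamma=(i\lessdot j)$, say of colour $c$. By (3), a multichain $[\tau,s,t]_a$ not lying in $L_c$ has $\tau(i)=s$ and $\tau(j)=t$. Its factors therefore lie in
$$\{x\in L_a:h_x(i)=h_x(\mathbf s),\ h_x(j)=h_x(\mathbf t)\}. \tag{6}$$
This set is closed in $L$. Otherwise Lemma 2.2 gives $x,y$ of different colours with $h_x+h_y=1$ at both $i$ and $j$. By (2), one of them has colour $c$, $h(i)=1$ and $h(j)=0$, contradicting $i<j$.

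By (5), $\xi$ is therefore a combination of multichains of $L_c$. Their images under $\psi_\gamma$ are linearly independent, because $g_\gamma(\tau)\le1$. So $\xi=0$ in $K[L]$. The remaining assertions follow from the decomposition. ∎

## 5. Unmixedness

Define
$$Z^c_e=\{x\in L_c:h_x(e)=h_x(\mathbf s)\}\quad(e\in B),\qquad Z^c_e=\{x\in L_c:h_x(e)=h_x(\mathbf t)\}\quad(e\in T).$$
These sets contain every $c_U$. They are closed in $L$ by (2) and Lemma 2.2.

**Proof of Theorem 3.** Clearly (a)⇒(b), and (b)⇒(c) by Theorem 1.

*(c) implies (U1)–(U3).* Let $D\in\mathcal D(L)$ contain $c_U$. By (c) and (F5), $D$ is a facet of $L_c$. Its defining cover involves $\mathbf s$ or $\mathbf t$, since otherwise $0_U,1_U\in D$. As $c_U\in D$, the cover is $e\lessdot\mathbf s$ or $\mathbf t\lessdot e$.

In the first case, suppose $e\in R_a$. For a third colour $b$, the meet and join of $m_a$ and $b_{\Pi^-}$ would lie in $D$, contrary to Lemma 2.2. So $e\in B$. The second case is dual. This proves:

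> (∗) Every closed distributive set containing some $c_U$ lies in a set $Z^c_e$ with $e\in B$ and $e\lessdot\mathbf s$, or with $e\in T$ and $\mathbf t\lessdot e$.

Let $e$ be maximal in $B$, and apply (∗) to get $Z^c_e\subseteq Z^c_{e'}$. Since $1_U\in Z^c_e$, we have $e'\in B$. If $e\neq\bot$, the element $(0,\{d:d\not\ge e\})$ of $Z^c_e$ forces $e'\ge e$; for $e=\bot$ this inequality is automatic. So $e'=e$, and $e\lessdot\mathbf s$. Thus $e$ is below no element of $R\setminus R_c$, for any $c$. Together with the dual statement, this is (U1).

Next fix $c$, and let $\Gamma$ be empty or a component touching $R\setminus R_c$. Let $E$ consist of the $x\in L_c$ with
$$h_x=h_x(\mathbf s)\text{ on }(R\setminus R_c)\cup\Gamma,\qquad h_x=h_x(\mathbf t)\text{ on }V\setminus V_c.$$
The set $E$ is closed in $L_c$ by (F5). It contains $c_{\Pi^-\cup F}$, $(0,B)$ and $(1,\hat\Pi\setminus T)$. By (∗), it is not closed in $L$.

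Hence there are $x,y$, of colours $a\ne b$, with $h_x+h_y=1$ on $Y=(R\setminus R_c)\cup\Gamma\cup(V\setminus V_c)$. By (2), only the colours $a,b$ occur in $Y$. As $c$ is arbitrary, (U2) follows.

Moreover, $h_x$ is constant on connected subsets of $Y$. It equals $1$ on $Y\cap(R_a\cup V_b)$ and $0$ on $Y\cap(R_b\cup V_a)$. So no connected subset of $Y$ meets two different sets $R_d$, or meets both $R_d$ and $V_d$. Choosing $c$ different from the colours in question, and using duality, we obtain (U3).

*(U1)–(U3) imply (a) and radicality.* By (U3) and Theorem 2, $I_L$ is radical and $\mathcal N(L)=\emptyset$. So it suffices to prove (c).

Let $D\in\mathcal D(L)$ contain $c_U$, and let $\zeta=[\tau,s,t]_c$ be the product of the elements of $D$. It is loose because $c_U$ divides it. If $X$ meets $B$, then it contains a maximal element $e$ of $B$. Then $D\subseteq Z^c_e$, so $D=Z^c_e$, which is a facet by (U1). The case where $X$ meets $T$ is dual.

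Suppose instead that $X\subseteq R\cup V$. We verify (S). At most two colours occur in $X$, by (U2). Let $a\ne c$. The function $k_a$ is compatible along covers inside $\Pi^-$ or inside $\Pi^+$, because $X$ misses $B\cup T$. It is compatible along covers from $\Pi^-$ to $\Pi^+$, because there is no bridge.

For $s-1\le\theta\le t$, the function $\mathbf 1_{\tau>\theta}$ agrees with $k_a$ on $B\cup T$. It agrees with $k_a$ on the other sets under the following conditions, where $d\notin\{a,c\}$.

| $R_a$ | $R_c$ | $R_d$ | $V_a$ | $V_c$ | $V_d$ |
|---|---|---|---|---|---|
| $\theta=s-1$ | $\theta\ge t-1$ | $\theta\ge s$ | $\theta=t$ | $\theta\le s$ | $\theta\le t-1$ |

An $R$-condition and a $V$-condition of different colours can always be satisfied together. By (U3), $k_a$ therefore extends over every component, and (S) holds.

Lemma 4.2 now shows that $\zeta$ is divisible in $K[L]$ by an element outside $L_c$. This contradicts $\zeta\notin P_D$. ∎

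## 6. Proof of Theorem 5

Write $M_3=\{p,k,k',k'',q\}$, with least element $p$ and greatest element $q$, and let $C_3=\{0<1<2\}$. The *dimension* of a prime means the dimension of its quotient ring. We omit $\bot$ when listing down-sets.

### 6.1. Unmixed but not radical

Write $y_i$ for $(y,i)\in M_3\times C_3$. Let $L$ be $M_3\times C_3$ together with three new elements $a,b,w$, where
$$q_1\lessdot a,\,b,\,q_2\lessdot w .$$
This is a Hall–Dilworth gluing of two modular lattices along $[q_1,q_2]$, so it is modular. It has 18 elements, rank 5, and $\kappa(L)=3$. Besides the relations of $M_3\times C_3$, the relations are
$$ay_2=by_2=y_1w\quad(y\in M_3),\qquad ab=q_1w .$$

The ring $H=K[M_3]$ is a complete intersection of dimension 2. In it, $pqk=kk'k''=pqk'$. Consider
$$E_1=H[t_0,t_1,t_2,m]/(m^2t_1^2-qmt_1t_2),\qquad E_2=H[t_0,t_1,a,b,w]/(t_1w,\,ab).$$
Both are complete intersections of dimension 5. Both are free over $H$, on the monomials not divisible by $m^2t_1^2$, respectively by $t_1w$ or $ab$.

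Define $\psi_1:K[L]\to E_1$ by
$$y_i\mapsto yt_i,\qquad a,b\mapsto mt_1,\qquad w\mapsto mt_2 .$$
Define $\psi_2:K[L]\to E_2$ by $y_0\mapsto yt_0$, $y_1\mapsto yt_1$, $y_2\mapsto0$, fixing $a,b,w$.

*The map $(\psi_1,\psi_2)$ is injective.* We have $y_iy'_j=y_jy'_i$ in $K[L]$. So for $\alpha=(\alpha_0,\alpha_1,\alpha_2)\in\mathbb N^3$ and $h\in H_{|\alpha|}$ there is a well-defined element $h_\alpha\in K[L]$, linear in $h$, obtained by giving the subscript $i$ to $\alpha_i$ factors of each monomial of $h$.

Let $J=(y_2:y\in M_3)$. Modulo $J$, the ring is spanned by the elements $h_\alpha a^ib^jw^n$ with $\alpha_2=ij=\alpha_1n=0$. The map $\psi_2$ is injective on their span, so $\ker\psi_2=J$.

In a monomial divisible by some $y_2$, we can replace $b$ by $a$, then $a^2$ by $aq_2$, and finally a remaining $ay_2$ by $y_1w$. This removes $a$ and $b$. Next we can lower the exponent of $w$ using
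$$y_1y_1'w^2=ab\,y_2y_2'=q_1y_2y_2'w .$$
So $J$ lies in the span of the $h_\alpha w^n$ with $\min(\alpha_1,n)\le1$. The map $\psi_1$ is injective on this span, because distinct pairs $(\alpha,n)$ give distinct basis monomials $t^\alpha(mt_2)^n$. This proves injectivity.

*The ideal $I_L$ is unmixed.* By injectivity, each associated prime of $K[L]$ is the contraction of an associated, hence minimal, prime $\mathfrak P$ of $E_1$ or $E_2$. We show that every such contraction has dimension 4.

Give $H_1$ and $m$ degree $1$, the $t_i$ degree $-1$, and $a,b,w\in E_2$ degree $0$. Then $\mathfrak P$ is homogeneous, the image of $K[L]$ has degree zero, and $t_0$ is transcendental over that image. So the dimension is at most 4.

The prime $\mathfrak P$ lies over a minimal prime $\mathfrak p$ of $H$. Choose variables $y,y'$ that are algebraically independent in $H/\mathfrak p$. Over the fraction field of $H/\mathfrak p$, the possibilities for $\mathfrak P$ are listed below. In each case $yt_0$, $y't_0$ and the two indicated elements of the image are algebraically independent.

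- In $E_1$, with $m=0$, or with $q\neq0$ and $mt_1=qt_2$: take $yt_1$ and $yt_2$.
- In $E_1$, with $t_1=0$: take $yt_2$ and $mt_2$.
- In $E_2$, where one of $t_1,w$ and one of $a,b$ vanish: take the surviving one of $yt_1,w$ and the surviving one of $a,b$.

*The ideal $I_L$ is not radical.* Put $\xi=p_1w(k_2-k_2')$. Then $\psi_2(\xi)=0$, and
$$\psi_1(\xi)=p(k-k')\,mt_1t_2^2\ne0,\qquad \psi_1(\xi)^2=p^2q(k-k')^2\,mt_1t_2^5=0 .$$
So $\xi\ne0$ and $\xi^2=0$. ∎

### 6.2. Conditions (b) and (c) do not imply (a)

Let $N$ be the lattice of excess one with $A=\{a,b,c\}$, covers $i_1\lessdot i_2\lessdot f\lessdot j$ and $e\lessdot f\lessdot e'$, and
$$B=\{\bot,e\},\quad R_c=\{i_1,i_2\},\quad F=\{f\},\quad V_c=\{j\},\quad T=\{e',\top\}.$$
It has 21 elements and rank 8.

Forgetting $i_1,i_2$ maps $N$ onto a lattice $\bar N$, in which the chain $J=\{(0,\emptyset)<(0,\{e\})<(c,\{e\})\}$ is a down-set. Recording also $|U\cap\{i_1,i_2\}|$ gives
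$$N=\{(x,y)\in\bar N\times C_3: x\in J\text{ or }y=2\}.$$
Define the modular lattice
$$L=\{(x,y)\in\bar N\times M_3: x\in J\text{ or }y=q\}.$$
It has 27 elements, rank 8, and $\kappa(L)=6$. It is the union of three copies of $N$, one for each atom of $M_3$, and we use $\rho$ and $h$ on each copy. Their intersection $N'$ is the lattice of excess one and rank 7 obtained by identifying $i_1$ with $i_2$.

For $x\in J$, call $x^-=(x,p)$ and $x^+=(x,q)$ *twins*. If $x\le y$ in $J$, then $x^+$ and $y^-$ have meet $x^-$ and join $y^+$. So a closed subset of $L$ or of $N$ containing $x^-$ and $y^+$ contains twins.

Two elements whose second coordinates are different atoms of $M_3$ have a meet $x^-$ and a join $y^+$ of this form. It follows that the twin-free closed subsets of $L$ are exactly the twin-free closed subsets of the three copies of $N$.

**Step 1.** *Every closed distributive $W\subseteq N$ lies in one of the following closed distributive sets:*

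- *a facet $Z^d_e$ or $Z^d_{e'}$, of rank 7;*
- *$W_\gamma$, where $\gamma=(i_2,f,j)$;*
- *$D_d=\{x\in N_d:h_x(i_2)=h_x(\mathbf s),\ h_x(j)=h_x(\mathbf t)\}$, where $d\in\{a,b\}$.*

The sets $D_d$ are closed for the same reason as (6). The sets $W_\gamma$ and $D_d$ have rank 6 and contain no $x^+$.

Every element of colour $a$ or $b$ is an atom of a diamond. So $W\subseteq N_d$ for some $d$, by Lemma 2.2. Suppose $W$ lies in neither $Z^d_e$ nor $Z^d_{e'}$. Then $W$ has a greatest element $u$ with $\rho=0$ and a least element $w$ with $\rho=1$, and these satisfy $h_u(e)=0$ and $h_w(e')=1$.

If $h_u(i_2)=0$, then $u=0_U$ for a central $U$. The elements $a_U$ and $(c,U(w))$ then have meet $u$ and join $w$, which is impossible. So $h_u(i_2)=1$, and dually $h_w(j)=0$. If $d\ne c$, this says $W\subseteq D_d$.

If $d=c$, then no $c_U$ lies in $W$. Indeed, $0_U$ and $(c,U(u))$ have meet $u$ and join $c_U$, while $0_U\notin W$. Hence $h(i_2)=h(j)$ on $W$, that is, $W\subseteq W_\gamma$.

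The same proof applies to $N'$, with all ranks lowered by one.

**Step 2.** *Every maximal closed distributive $W\subseteq L$ has rank 6. In particular, (c) holds.*

Such a $W$ is twin-free. By Step 1, it suffices to treat $W\subseteq Z$, where $Z$ is $Z^d_e$ or $Z^d_{e'}$. Present $Z$ as in (F5), by contracting its defining cover. The only covers involving $i_1$ or $i_2$ are $\bot\lessdot i_1\lessdot i_2$ and some covers $i_2\lessdot o$. Put $\tau=\sum_{x\in W}h_x$.

Suppose $\tau(i_1)>0$ and $\tau(o)>\tau(i_2)$ for all these $o$. Then $h=\mathbf 1_{\tau>\tau(i_2)}$ and $h+\mathbf 1_{\{i_1,i_2\}}$ are order-preserving and satisfy all the cover equations defining $W$. They are twins, a contradiction.

So $W$ lies in the facet of $Z$ given by $\bot\lessdot i_1$ or by some $i_2\lessdot o$. This facet is twin-free, hence closed in $L$, and it has rank 6.

**Step 3.** *Every minimal prime $P_W$ of $I_L$ has dimension 7. Thus (b) holds.*

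For distributive $W$, this follows from Step 2 and (F4).

Let $W$ be twin-free and not distributive. In its copy of $N$ it contains elements of colours $a$ and $b$, hence their meet $0_U$. Suppose it contains $x$ and $y$ with $h_x(i_1)=1$ and $h_y(i_2)\ne h_y(f)$. Then $x\wedge y\wedge0_U\le y\wedge0_U$ have the forms $z^-$ and $z'^+$, so $W$ contains twins, a contradiction.

Hence $W$ lies in the set $N^*\subseteq N$ defined by $h(i_1)=0$, or in the one defined by $h(i_2)=h(f)$. Either set is closed and twin-free. It has rank 7 and excess one: its data are obtained by deleting $i_1$, or by merging $i_2$ and $f$ into an element of $R_c$. Theorem 1 for $N^*$ gives $P_{N^*}\subseteq P_W$, since $W$ is not distributive. So $W=N^*$, and the dimension is 7.

Finally, let $W$ contain twins $x^\pm$, and invert $\omega=x^-x^+$. The three atoms of $[x^-,x^+]$ become the same unit $\theta x^-$, where $\theta^2=x^+/x^-$. For each $y\in J$, the atoms of $[y^-,y^+]$ become $\theta y^-$, and $y^+=\theta^2y^-$. After this substitution, every relation of $L$ is trivial or a unit multiple of a relation of $N'$. Thus
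$$K[L]_\omega\cong K[N']_\omega[\theta]/(\theta^2-x^+/x^-),$$
which is free of rank two over $K[N']_\omega$.

By Theorem 1 and Step 1, a minimal prime of $K[N']$ not containing $\omega$ belongs to $N'$ itself or to a facet of rank 6. All of these have dimension 7, so $P_W$ does too.

**Step 4.** *There is an embedded prime.*

The function $g=h(j)-\frac12\big(h(i_1)+h(i_2)\big)$ is a nonnegative valuation on $L$. Its zero set is the chain
$$W_0=\{\hat0,m_c',m_c,M_c,M_c',\hat1\}.$$
Let $\mathcal R$ be $K[L]$ with the elements of $W_0$ inverted, and put $\xi=a_{\Pi^-}\phi_c$.

For any monomial $\eta$ in $W_0$, both terms of $\eta\xi$ have total $g$-value 1. Elements of colour $a$ or $b$ have $g=1$, so moves starting from these terms preserve $\ell_c$. The two terms have different values of $\ell_c$. Hence $\xi\ne0$ in $\mathcal R$.

For each of the two central sets $U$,
$$m_ca_U=m_cb_U=m_c'1_U,\qquad M_cb_U=0_UM_c',\qquad m_c0_U=m_c'c_U .$$
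So the five elements of $[0_U,1_U]$ are unit multiples of one another in $\mathcal R$. These relations also give $a_Ub_U\phi_c=0$. Hence the square of each of these ten elements kills $\phi_c$.

The other two elements of $N'\setminus W_0$ are $(0,\{i_1,i_2\})$ and $(1,\Pi\setminus\{j\})$. Multiplying them by $m_c'$ and $M_c'$ shows that they are unit multiples of $0_{\Pi^-}$ and $1_{\Pi^-\cup F}$, respectively.

Every remaining element $z\notin W_0$ is an atom of some $[x^-,x^+]$. Here $x^-\in W_0$, and $x^+$ is a unit multiple of $a_{\Pi^-}$. The relation $z^2x^-x^+=(x^-x^+)^2$ gives $z^2\xi=0$.

Thus the square of every variable outside $W_0$ kills $\xi$ in $\mathcal R$. Some associated prime of $I_L$ therefore contains $P_{W_0}$, and has dimension at most 6. By Step 3, it is embedded. ∎

### 6.3. Condition (a) does not imply (c)

Let $N$ have $A=\{a,b,c\}$ and $\Pi=\{j_a,j_b,e\}$ an antichain, with $V_a=\{j_a\}$, $V_b=\{j_b\}$ and $e\in T$. It has 14 elements and $\kappa(N)=4$. By Theorem 3, $I_N$ is radical and unmixed.

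The zero set of the nonnegative valuation $v_0-v_{j_a}-v_{j_b}$ is
$$D=\{\hat0,\ M_a,\ M_b,\ M_a\vee M_b,\ \hat1\}.$$
It is closed and distributive, of rank 3. Every element outside $D$ is an atom of the diamond, or its meet with $M_a$ or $M_b$ is such an atom. So $D$ is maximal by Lemma 2.2.

Let $L=M_3\oplus N$ be the ordinal sum, with all of $M_3$ below all of $N$. It has 19 elements, rank 8, and $\kappa(L)=6$. We have $K[L]=K[M_3]\otimes_KK[N]$. The two factors embed in products of their toric quotients, of dimensions 2 and 5 respectively. So $K[L]$ embeds in a product of toric quotients of dimension 7, and $I_L$ is radical and unmixed.

However, $\{p,k\}\cup D$ belongs to $\mathcal D(L)$ and has rank 5. ∎

### 6.4. Condition (c) does not imply (b)

We construct one lattice whose maximal closed distributive sublattices all have rank $\kappa-1$, and another in which they all have rank $\kappa+1$. Their ordinal sum will satisfy (c).

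Let $G$ have $A=\{a,b,c\}$ and $\Pi=R\cup V$, where $R_d=\{i_d\}$, $V_d=\{j_d\}$, and $i_d<j_{d'}$ exactly when $d\ne d'$. It has rank 8 and $\kappa(G)=7$.

**Claim.** *Every closed distributive $W\subseteq G$ lies in a closed distributive set that either has rank 6 and contains both $\hat0$ and $\hat1$, or has rank 5 and contains exactly one of them.*

*Proof.* If $\rho(W)$ misses $0$ or $1$, use $[m_d,\hat1]$ or $[\hat0,M_d]$ for a suitable $d$.

Otherwise, let $u\in W$ be greatest with $\rho=0$, and let $w\in W$ be least with $\rho=1$. Write $\delta(x)$ for the symmetric difference of $U(x)$ and $\Pi^-$, and put $Z=\delta(u)\cup\delta(w)$. Let $x_d$ be the element of colour $d$ with $\delta(x_d)=Z\cap\{i_d,j_d\}$.

If the colours of $Z$ lie in a two-element set $\{d,d'\}$, then $x_d$ and $x_{d'}$ have meet $u$ and join $w$, so they lie in $W$. Since $W$ has at most two colours, $Z$ has at least two.

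Suppose $d_{\Pi^-}\in W$. The elements $m_d$ and $(0,U(u)\cup\{i_d\})$ have join $d_{\Pi^-}$, and their meet is $u$ if $i_d\in Z$. So $i_d\notin Z$ by the maximality of $u$, and dually $j_d\notin Z$. But then both other colours occur in $W$, which is impossible. So $W$ contains no $d_{\Pi^-}$.

Let $d$ be a colour occurring in $W$. The fibre $\rho^{-1}(d)$ is a square with ends $m_d,M_d$, and $W$ cannot contain both ends. Hence some $e_d\in\{i_d,j_d\}$ lies in $\delta(y)$ for all $y\in W$ of colour $d$. Applying this to $y\vee u$ or $y\wedge w$ gives $e_d\in Z$.

Extend these chosen elements to a pair in $Z$ with two different colours, say $a$ and $b$. According to the kinds of the two elements, $W$ lies in the zero set of one of the nonnegative valuations
$$2-v_0-h(i_a)-h(i_b),\qquad h(j_b)-h(i_a),\qquad h(j_a)+h(j_b)+v_0-2 .$$
Each zero set has two colours and contains $\hat0$ and $\hat1$.

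The first has a maximal chain consisting of covers of $G$ and the two steps $(0,\{i_c\})<m_a<1_{\Pi^-}$, each of length two in $G$. The third is dual. The second has a maximal chain consisting of covers and the step $(a,\{i_b,i_c,j_a\})<M_a\vee M_b$, of length three. So each has rank 6. ∎

Form $L_1$ from $G$ and two copies of $M_3$, identifying the top of one copy with $\hat0_G$ and the bottom of the other with $\hat1_G$. Then $\kappa(L_1)=9$.

Let $W\subseteq L_1$ be closed and distributive, and let $\nu$ be the number of gluing points in $W$. Enlarge $W\cap G$ to a set $D$ as in the Claim. If $\hat0_G\in D\setminus W$, replace $D$ by its part above a suitable atom of $D$, and do the dual at $\hat1_G$. Now $D\supseteq W\cap G$ has rank $4+\nu$ and contains the same gluing points as $W$.

In each copy of $M_3$, extend the part of $W$ to a prime interval that contains the gluing point exactly when $W$ does. The union of these intervals with $D$ is closed and distributive, of rank $(4+\nu)+\nu+2(2-\nu)=8$. So all maximal closed distributive sublattices of $L_1$ have rank 8.

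Let $L_2$ be the subgroup lattice of $\Omega=(\mathbb Z/4)^2$. Every prime interval lies in one of the diamonds $[0,2\Omega]$, $[2\Omega,\Omega]$, or $[Y,\{x:2x\in Y\}]$ with $|Y|=2$. Each diamond of the last kind shares a prime interval with each of the first two. So $\kappa(L_2)=1$.

Let a closed distributive subset of $L_2$ have least element $u$ and greatest element $w$. If $w/u$ were not cyclic, one of its direct summands would have two different complements, all belonging to the subset. This is impossible in a distributive lattice, so $w/u$ is cyclic.

Every interval with cyclic quotient lies in one with quotient $\mathbb Z/4$. The latter intervals are $[0,C]$ and $[C,\Omega]$ with $C\cong\mathbb Z/4$, and $[Y,\{x:2x\in Y'\}]$ with $Y\ne Y'$ of order 2; together they contain all prime intervals. So all maximal closed distributive sublattices of $L_2$ have rank 2.

For $L=L_1\oplus L_2$ we have $\kappa(L)=9+1+1=11$. Every maximal closed distributive sublattice has rank $8+1+2=11$, so (c) holds. But the closed set $W=L_1\cup[0,C]$, with $C\cong\mathbb Z/4$, has $\kappa(W)=12$. By (F2), $\dim K[L]\ge13$, while the minimal prime $P_L$ has dimension 12. So (b) fails. ∎
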